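\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\C}{\mathbf C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Lie}{\mathfrak{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
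\newcommand{\Der}{\operatorname{Der}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ori}{\operatorname{or}}

\title[Secondary Johnson homomorphisms]{Secondary Johnson homomorphisms for the handlebody group and the Goeritz group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in large genus, the Johnson filtration and the lower central series differ rationally on the Torelli subgroups of the handlebody group and of the Goeritz group of $S^3$. For every odd $k\ge5$ and every genus $g\ge 3k+2$, we construct a secondary homomorphism on the kernel of the $k$-th Johnson homomorphism of the handlebody group. It vanishes on the $(k+1)$-st term of the lower central series, and it detects at least $\lfloor (k+3)/6\rfloor$ copies of a symmetric power of the homology of the handlebody. The detected elements lie in the double lower central series of the Goeritz group, so the double Johnson homomorphisms of Habiro and Vera are not injective on the graded quotients of that series. The construction uses two-loop graph cohomology.
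\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a group of automorphisms of a free group $K$ which act trivially on $H_1(K)$. Then $G$ has two natural filtrations. One is its lower central series $(\Gamma_kG)_{k\ge1}$. The other is the Johnson filtration, whose $k$-th term is the kernel of the action on $K/\Gamma_{k+1}K$. The second contains the first, and the \emph{Andreadakis problem} \cite{An} asks how much they differ. In graded form, it asks for the kernel of the Johnson homomorphism
\[
\tau_k\colon \Gamma_kG/\Gamma_{k+1}G\longrightarrow \Der_k\big(\Lie(H_1(K))\big).
\]
See \cite{Ku} for a recent survey.

The classical cases suggest that there is almost no rational kernel when the rank of $K$ is large compared with $k$. For pure braid groups the two filtrations coincide \cite{MW,Da}. For the $\IA$-automorphism group of a free group, Bartholdi \cite{Ba} found a rational kernel, but in rank three. For the Torelli group $\I$ of a surface of genus $g$ with one boundary component, there is a one-dimensional kernel for $k=2$, which comes from the Casson invariant \cite{Mo,Ha97}. Naef and Willwacher \cite[Corollary 7]{NW} proved that there is no rational kernel for $k\ge3$ and $g\ge3k$.

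In this paper we show that the groups attached to a Heegaard splitting of the $3$-sphere behave differently. They have a kernel in infinitely many degrees, and it persists in all large genera.

\subsection{The handlebody group and the Goeritz group}

Let $S^3=V\cup V'$ be the standard Heegaard splitting of genus $g$. Write $\partial V=\Sigma\cup D_0$, where $D_0$ is a disk. Let $\M$ be the mapping class group of $\Sigma$ and $(J_k\M)_{k\ge1}$ its Johnson filtration, so that $\I=J_1\M$. The \emph{handlebody group} $\cH\subset\M$ consists of the classes which extend over $V$. The \emph{Goeritz group} $\G\subset\cH$ consists of those which also extend over $V'$.

Habiro and Vera \cite{HV} introduced a double Johnson filtration $(\G_{m,n})$ of $\G$, together with homomorphisms $\tau_{m,n}$ which refine $\tau_{m+n}$. They also associated a double lower central series to a group with two normal subgroups. Let $(\Gamma_{m,n})$ be this series for the triple $(\G;\G_{1,0},\G_{0,1})$. Thus $\Gamma_{m,n}$ is generated by the iterated commutators with $m$ entries in $\G_{1,0}$ and $n$ entries in $\G_{0,1}$, and
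\[
\Gamma_{m,n}\subset \G_{m,n}\cap\Gamma_{m+n}(\G\cap\I).
\]
In \cite[Section 3.4]{HV} they pose the Andreadakis problem for double filtrations, in the setting of automorphism groups of free groups. We consider it for $\G$.

The Johnson theory of $\cH$ has been studied by Hain \cite{Ha08}, Faes \cite{Fa}, Habiro and Massuyeau \cite{HM} and Holden \cite{Ho}, among others. Faes also computed the image of $\G\cap J_2\M$ under $\tau_2$. We know of no earlier example of a rational kernel for $\cH\cap\I$ or $\G\cap\I$ in a degree $k\ge3$ and in large genus.

\subsection{Main results}

Set $B=H_1(V;\Q)$, and denote its $q$-th symmetric power by $S^qB$.

\begin{theorem}\label{main}
Let $k\ge5$ be odd and let $g\ge3k+2$. There are an integer $\mu\ge\lfloor(k+3)/6\rfloor$ and an $\cH$-equivariant homomorphism
\[
\psi_k\colon \cH\cap J_{k+1}\M\longrightarrow (S^{k-2}B)^{\oplus\mu}
\]
with the following properties.
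\begin{itemize}
\item[(i)] $\psi_k$ vanishes on $\Gamma_{k+1}(\cH\cap\I)$.
\item[(ii)] The image of $\Gamma_{1,k-1}\cap J_{k+1}\M$ under $\psi_k$ spans $(S^{k-2}B)^{\oplus\mu}$.
\end{itemize}
\end{theorem}

We call $\psi_k$ a \emph{secondary Johnson homomorphism}, since it is defined where $\tau_k$ vanishes. The inclusions
\[
\Gamma_{1,k-1}\subset\Gamma_k(\G\cap\I)\subset\Gamma_k(\cH\cap\I),\qquad
\Gamma_{2,k-1}\,\Gamma_{1,k}\subset\Gamma_{k+1}(\G\cap\I)\subset\Gamma_{k+1}(\cH\cap\I)
\]
give the following consequence.

\begin{corollary}\label{cor1}
Let $k$ and $g$ be as above, and let $G$ be $\cH\cap\I$ or $\G\cap\I$. The kernel of $\tau_k$ on $\Gamma_kG/\Gamma_{k+1}G$ has rank at least
\[
\Big\lfloor\frac{k+3}{6}\Big\rfloor\binom{g+k-3}{k-2}.
\]
In particular, $\Gamma_{k+1}G$ has infinite index in $G\cap J_{k+1}\M$. The same bound holds for the kernel of $\tau_{1,k-1}$ on $\Gamma_{1,k-1}/\Gamma_{2,k-1}\Gamma_{1,k}$.
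\end{corollary}

By the theorem of Naef and Willwacher quoted above, this kernel vanishes rationally in the graded Lie algebra of the Torelli group. Hence we also obtain the following.

\begin{corollary}\label{cor2}
Under the same assumptions, the map
\[
(\Gamma_kG/\Gamma_{k+1}G)\otimes\Q\longrightarrow(\Gamma_k\I/\Gamma_{k+1}\I)\otimes\Q
\]
induced by the inclusion $G\subset\I$ is not injective.
\end{corollary}

\subsection{The method}

The Johnson images of the meridian twists generate a module $E$ over the Johnson image of $\Aut(\pi_1V)$. We construct a larger cyclic module $\tilde E$ from a complex of directed graphs. The kernel of $\tilde E\to E$ comes from the theta graph. We then show that the meridian twists have canonical lifts to $\tilde E$, and that these lifts satisfy all the relations of the twist group.

Several ideas are borrowed. The use of graph complexes and invariant theory for such Lie algebras goes back to Kontsevich \cite{Ko}. The acyclicity argument of Section \ref{sec:acyclic} follows the method applied to the Torelli Lie algebra by Felder, Naef and Willwacher \cite{FNW}; see also \cite{KRW}, and \cite{Do} for derivations of free algebras. The classes of Section \ref{sec:closed} are directed versions of known two-loop hairy graph classes \cite{CCTW,TW}. What is new is the complex adapted to the handlebody and the realization of these classes by mapping classes.

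\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes notation and states the results we quote. In Section \ref{sec:graphs} we define the graph complex and construct $\tilde E$. In Section \ref{sec:lift} we lift the Johnson representation of $\cH$ and prove Theorem \ref{main}.

\section{Preliminaries and notations}\label{sec:prelim}

From now on $k\ge5$ is odd, $q=k-2$ and $g\ge3k+2$. Vector spaces are over $\Q$.

\subsection{The twist group}\label{sec:facts}

Let $x_1,\dots,x_g,y_1,\dots,y_g$ be the standard basis of $K=\pi_1(\Sigma)$, where the $x_i$ bound disks in $V$ and the $y_i$ bound disks in $V'$. Their homology classes $a_i$ and $b_i$ span complementary Lagrangians $A$ and $B$ of $H_1(\Sigma;\Q)$. We identify $A$ with $B^*$, and we write $\GL=\GL(B)$ and $\SL=\SL(B)$. The group $F=\pi_1(V)$ is free on $y_1,\dots,y_g$, and $H_1(F;\Q)=B$.

A \emph{meridian} is a simple closed curve in $\Sigma$ which bounds a disk in $V$ but not in $\Sigma$. It may be parallel to $\partial\Sigma$. There is an exact sequence
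\[
1\longrightarrow\T\longrightarrow\cH\longrightarrow\Aut(F)\longrightarrow1,
\]
and the \emph{twist group} $\T$ is generated by the Dehn twists $T_\gamma$ along meridians \cite{Lu}.

Let $\IA(F)$ be the kernel of $\Aut(F)\to\GL$. We use the following results.
\begin{itemize}
\item[(F1)] In any rank at least $2$, the group $\IA(F)$ is normally generated in $\Aut(F)$ by a partial conjugation $y_i\mapsto y_jy_iy_j^{-1}$ \cite{Mag}.
\item[(F2)] The first Johnson homomorphism identifies $H_1(\IA(F);\Q)$ with $A\otimes\Lambda^2B$ \cite{Ka}. The second is injective on $(\Gamma_2\IA(F)/\Gamma_3\IA(F))\otimes\Q$ \cite{Pe}.
\item[(F3)] $H^2(\Aut(F);B^{\otimes q})=0$ for $q\ge3$ and $g\ge q+7$ \cite[Theorem A]{RW}.
\item[(F4)] For $g\geq3$, the Zariski closure of the image of any finite-dimensional representation of $\GL(g,\Z)$ is reductive \cite{Marg}.
\item[(F5)] The groups $\G_{1,0}$ and $\G_{0,1}$ lie in $\I$, and $\G_{1,0}\subset\T$. Their images under $\tau_1$ are lattices in $\Lambda^2A\otimes B$ and $A\otimes\Lambda^2B$ respectively \cite[Section 4.8]{HV}.
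\end{itemize}

\subsection{Symplectic derivations}

The Lie algebra of derivations of $\Lie(A\oplus B)$ which kill $\omega=\sum_i[a_i,b_i]$ is the space of unitrivalent trees with leaves in $A\oplus B$, modulo antisymmetry and the Jacobi relation. The bracket glues two trees along a pair of leaves \cite{Ko}. Let $D_{m,n}$ be the span of the trees with $m+1$ leaves in $A$ and $n+1$ leaves in $B$. We call $m+n$ the \emph{weight} and $n-m$ the \emph{charge}. A scalar $\lambda\in\GL$ acts on $D_{m,n}$ by $\lambda^{n-m}$.

Let $\fL=\Lie(B)$, and let $T=U(\fL)$ be the tensor algebra of $B$. We have $D_{0,n}=A\otimes\fL_{n+1}=\Der_n(\fL)$. Cutting a tree on the path between its two $A$-leaves gives
\begin{equation}\label{eq:chords}
\bigoplus_{n\ge-1}D_{1,n}=S^2(A\otimes T)_{\fL},
\end{equation}
where the subscript denotes coinvariants. In particular $D_{1,-1}=S^2A$.

We discard all weights larger than $k$ and all trees with $m\ge2$. This leaves the nilpotent Lie algebra
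\[
\fa=\fd\ltimes\fc,\qquad \fd=\bigoplus_{1\le n\le k}D_{0,n},\qquad \fc=\bigoplus_{-1\le n\le k-1}D_{1,n},
\]
in which $\fc$ is an abelian ideal. Let $\fs\subset\fd$ be the subalgebra generated by $D_{0,1}$. Let $E\subset\fc$ be the $\fs$-submodule generated by $S^2A$.

\subsection{The Johnson representation}

Identify the Malcev Lie algebra of $K$ with the completion of $\Lie(A\oplus B)$ by $\log x_i\mapsto a_i$ and $\log y_i\mapsto b_i$. The logarithm of the boundary loop is $\pm\omega$ plus terms of degree at least $3$ in the ideal $\langle A\rangle$. Each such term has the form $\sum_i([u_i,b_i]+[a_i,v_i])$ with $u_i\in\langle A\rangle$. So these terms can be removed, degree by degree, by automorphisms preserving $\langle A\rangle$. This gives a symplectic expansion \cite{Mas} under which $\cH$ fixes $\omega$ and preserves $\langle A\rangle$.

The symplectic derivations preserving $\langle A\rangle$ are those with $m\ge0$. We thus obtain a homomorphism
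\[
\varrho\colon\cH\longrightarrow\exp(\fa)\rtimes\GL .
\]
It is trivial on $\cH\cap J_{k+1}\M$, and it maps $\T$ into $\fc$. Modulo $\fc$, it is the action of $\Aut(F)$ on the Malcev Lie algebra of $F$. For $f\in\cH\cap\I$, the logarithm of $\varrho(f)$ has positive weights only, and its part of weight one is $\tau_1(f)$ modulo $D_{2,-1}$.

\section{A complex of directed graphs}\label{sec:graphs}

The goal of this section is the following statement. Modules are graded by weight and are $\GL$-equivariant.

\begin{proposition}\label{prop:alg}
\begin{itemize}
\item[(i)] In weights at most $k$, the homology $H_p(\fs)$ is concentrated in weight $p$, and it does not contain $S^qB$.
\item[(ii)] There is an exact sequence of $\fs$-modules
\[
0\longrightarrow Z\longrightarrow\tilde E\longrightarrow E\longrightarrow0
\]
such that $\tilde E$ is generated by its part of weight zero, and $Z\cong(S^qB)^{\oplus\mu}$ is concentrated in weight $k$, with $\mu\ge\lfloor(k+3)/6\rfloor$.
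\end{itemize}
\end{proposition}

\subsection{Definition}

By a \emph{graph} we mean a finite directed graph with \emph{input hairs} and \emph{output hairs} attached to its vertices. It may be disconnected, and it may have loops and multiple edges. Hairs count as incoming or outgoing half-edges, but not as edges. Each vertex has one of three types, and there is at most one fork.
\[
\begin{array}{l|c|c|c}
\text{type}&\text{outgoing half-edges}&\text{incoming half-edges}&\text{weight}\\ \hline
\text{sink}&0&r\ge1&r\\
\text{ordinary}&1&r\ge2&r-1\\
\text{fork}&2&r\ge0&r
\end{array}
\]
The weight $w$ of a graph is the sum of the weights of its vertices. Let $m\in\{0,1\}$ be the number of forks. The \emph{degree} of the graph is
\begin{equation}\label{eq:degree}
\#\{\text{edges}\}-w-m=\#\{\text{ordinary vertices}\}-\#\{\text{input hairs}\}-m .
\end{equation}
An \emph{orientation} of a graph $\Gamma$ is an ordering, up to even permutations, of the set formed by its non-sink vertices and its input hairs. Let $\ori(\Gamma)$ be the corresponding line. We label input hairs by $B$ and output hairs by $A$, and set
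\[
\C=\bigoplus_\Gamma\big(\ori(\Gamma)\otimes B^{\otimes\{\text{input hairs}\}}\otimes A^{\otimes\{\text{output hairs}\}}\big)_{\Aut\Gamma}.
\]

To \emph{contract} an edge, bring its tail to the front of the ordering, delete it, and let the merged vertex take the place of the head. Contracting a loop at an ordinary vertex turns that vertex into a sink. The contraction is zero if it destroys the fork. This happens for a loop at the fork and for an edge from the fork to a sink. Contractions of two different edges anticommute.

Let $\delta\colon\C\to\C$ be the transpose of the sum of all contractions. Thus $\delta$ splits a vertex in all allowed ways, or replaces a sink by an ordinary vertex with a loop. Let $\Delta$ be the sum of all ways of gluing an output hair to an input hair. Here the two labels are paired, and the input hair is brought to the front of the ordering and deleted. Both operators have degree one and preserve $w$ and $m$. They square to zero and anticommute. We give $\C$ the differential $\delta+\Delta$.

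With respect to disjoint union, $\delta$ is a derivation and $\Delta$ is an operator of second order. Therefore the connected graphs, with their degree raised by one, span a differential graded Lie algebra
\[
\fe=\fe^{(0)}\ltimes\fe^{(1)},
\]
where the superscript is $m$. The bracket glues two graphs along a pair of hairs, and it is zero on $\fe^{(1)}\times\fe^{(1)}$. The complex $\C$ is the part with $m\le1$ of the Chevalley--Eilenberg complex of $\fe$. In the rest of this section we consider only weights $w\le k$.

\subsection{Acyclicity}\label{sec:acyclic}

\begin{lemma}\label{lem:acyclic}
The part of $H^*(\C)$ with weight $w$ and $m$ forks is concentrated in degree $-w-m$. For $m=0$ it does not contain $S^qB$.
\end{lemma}

\begin{proof}
A graph of weight $w$ has at most $2w$ input hairs and at most $w+2$ output hairs. So every irreducible constituent of this part of $\C$ embeds in some $W=B^{\otimes r}\otimes A^{\otimes s}$ with $s\le w+2$. It suffices to study $\Hom_{\GL}(\C,W)$.

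Since $g\ge 2w+s$, the fundamental theorems of invariant theory describe this space. It has a basis of oriented graphs, taken up to sign, with the following extra data. Some output hairs are joined to input hairs by \emph{dashed} edges. Each remaining hair is assigned to a factor of $W$, and the remaining factors of $W$ are paired. The transpose of $\delta$ contracts a solid edge. The transpose of $\Delta$ turns a solid edge into a dashed edge.

Filter by the total number of edges, solid or dashed. In the associated graded complex only the second operation remains. For a fixed underlying graph it gives, before taking coinvariants by automorphisms, the augmented chain complex of the simplex spanned by the edges. This complex is acyclic unless there is no edge. An edgeless graph has degree $-w-m$ by \eqref{eq:degree}.

Now let $m=0$ and $W=B^{\otimes q}$. An edgeless graph is then a union of sinks. Exchanging two hairs of one sink, or two sinks with one hair each, reverses its orientation. As $q\ge2$, its symmetrization is zero.
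\end{proof}

\begin{lemma}\label{lem:gen}
We have $H^j(\fe)=0$ for $j>0$. The Lie algebra $H^0(\fe)$ is generated by its parts with $w+m=1$.
\end{lemma}

\begin{proof}
Filter $\C$ by the number of connected components. The first page of the spectral sequence consists of products of classes in $H^*(\fe)$, and its differential is induced by the bracket. A single class in $H^j(\fe)$ has degree $j-1$ and is a permanent cycle.

We argue by induction on $w+m$. By the induction hypothesis, a product of $r\ge2$ classes has degree at most $-r$. Hence $H^j(\fe)$ injects into $H^{j-1}(\C)$ for $j>0$, and the abelianization of $H^0(\fe)$ injects into $H^{-1}(\C)$. Now apply Lemma \ref{lem:acyclic}.
\end{proof}

\subsection{Comparison with trees}\label{sec:trees}

For a connected graph, counting half-edges gives
\[
\#\{\text{output hairs}\}+\#\{\text{sinks}\}+\text{first Betti number}=1+m .
\]
So the graphs with $1+m$ output hairs are trees without sinks. The other graphs span a differential ideal of $\fe$. In the quotient, the graphs of degree zero are the trees in which ordinary vertices have two inputs and the fork has none. The relations imposed by $\delta$ are the Jacobi relation and the coinvariance relation in \eqref{eq:chords}. The bracket is the grafting of trees. We therefore have a morphism of Lie algebras
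\[
H^0(\fe)\longrightarrow\fa=\fd\ltimes\fc .
\]
Let $\fz\subset\fe^{(1)}$ be spanned by the graphs without output hair. It is a differential $\fe^{(0)}$-submodule.

\begin{lemma}\label{lem:trees}
\begin{itemize}
\item[(i)] We have $H^j(\fe^{(0)})=0$ for $j<0$. The map $H^0(\fe^{(0)})\to\fd$ is injective, and it is bijective in weight one.
\item[(ii)] The map $H^0(\fz)\to H^0(\fe^{(1)})$ is injective. In weights at least $2$, its image is the kernel of $H^0(\fe^{(1)})\to\fc$.
\end{itemize}
\end{lemma}

\begin{proof}
We filter by the number of output hairs, so that only $\delta$ remains.

First consider the forests which can flow into a given vertex. Their members are input hairs and rooted trees of ordinary vertices. The differential splits a vertex of a member, or joins at least two members into one tree. Joining all the members identifies the forests having at least two members with the single trees having at least one vertex. Hence
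\begin{equation}\label{eq:forest}
\text{the cohomology of forests is spanned by the empty forest and the single hairs.}
\end{equation}

(i) The trees with an output hair have cohomology $\fd$, in degree zero, by Koszul duality \cite{GK}. The trees with a sink have cohomology $B$, in degree zero and weight one, by \eqref{eq:forest}. The other graphs are directed cycles with a nonempty forest at each vertex. Filter them by the length of the cycle and use \eqref{eq:forest}. Their cohomology is the space of cyclic words in $B$, in degree one. Finally, $\delta$ maps the sink with one hair to the loop with one hair. So the graphs without output hair have cohomology only in degree one and in weights at least $2$. This proves (i).

(ii) The \emph{skeleton} of a connected graph with a fork is the union of the directed paths which start at the fork. The rest of the graph consists of forests flowing into the skeleton. A \emph{passing vertex} is an ordinary vertex of the skeleton with exactly one incoming skeleton edge. Erasing the forests and the passing vertices, we obtain the \emph{core}, which is a graph without input hairs.

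Filter by the number of vertices of the skeleton. By \eqref{eq:forest}, on the first page each passing vertex carries one input hair, each core vertex carries at most one, and nothing else is attached. The contribution of a core $C$ is therefore the space of $\Aut C$-coinvariants of
\begin{equation}\label{eq:beads}
\ori(C)\otimes A^{\otimes\{\text{output hairs}\}}\otimes\bigotimes_v\,(\Q\oplus B[1])\otimes\bigotimes_eT .
\end{equation}
Here $v$ runs over the vertices of $C$, and $e$ over its edges and output hairs. By \eqref{eq:degree}, the degree in $\fe$ is the number of ordinary vertices of $C$ minus the number of hairs at core vertices.

Filter again, by the number of ordinary vertices of $C$. The remaining differential $d_0$ moves a hair from a core vertex onto an adjacent edge or output hair, with opposite signs for incoming and outgoing half-edges. So \eqref{eq:beads} is the Koszul complex computing the homology of $\prod_v\fL$ with coefficients in $\bigotimes_eT$.

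The tensor product of the free $T$-module $T$ with any $\fL$-module is free. Consequently, contracting a non-loop edge of the underlying graph does not change this homology. If $C$ has an output hair, we can use it to eliminate the last vertex. In that case the homology is represented by graphs with no hair at core vertices, and it is obtained by putting the empty word on a spanning tree and on one output hair.

With two output hairs, the only core is the fork itself. It gives $\fc$, in degree zero. With one output hair there are four cores:
\begin{itemize}
\item $C_1$: the fork has the output hair and an edge to a sink;
\item $C_2$: the fork has the output hair and a loop;
\item $C_3$: the fork has the output hair and an edge to an ordinary vertex with a loop;
\item $C_4$: the fork has a double edge to an ordinary vertex with the output hair.
\end{itemize}
The first two have degree zero and the last two have degree one. The core $C_1$ contributes $A$, in weight one. The cores $C_2$ and $C_3$ both contribute $A\otimes T$, and the component of the next differential from $C_2$ to $C_3$ is an isomorphism. Hence the graphs with one output hair have no cohomology in negative degrees, and none in degree zero in weights at least $2$. The long exact sequences of the filtration by output hairs give (ii).
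\end{proof}

\subsection{The theta graph}\label{sec:closed}

The part of $\fz$ of weight $k$ consists of graphs with $q$ input hairs. It is a polynomial representation of $\GL$ of degree $q$. In such a representation, the multiplicity of $S^qB$ is the dimension of the weight space of $b_1^q$.

\begin{lemma}\label{lem:theta}
The multiplicity of $S^qB$ in $H^0(\fz)$ is at least $\lfloor(k+3)/6\rfloor$.
\end{lemma}

\begin{proof}
We label all hairs by $b_1$. A graph with two hairs at one vertex is then zero. In particular no tree is attached to the skeleton. So the complex is exactly
\[
\bigoplus_C\big(\ori(C)\otimes\Lambda(\xi_v)\otimes\Q[t_e]\big)_{\Aut C},
\]
in total degree $q$ in the variables. Here $C$ runs over the cores without output hair, $\xi_v$ is a hair at the vertex $v$, and $t_e$ is a passing vertex on the edge $e$.

We have $\delta=d_0+d_1$. Up to a global sign, $d_0\xi_v$ is the coboundary of the vertex $v$ in the graph $C$. Hence the cohomology of $d_0$ is
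\[
\bigoplus_C\big(\ori(C)\otimes\Lambda(\epsilon)\otimes S^*H^1(C;\Q)\big)_{\Aut C},\qquad \epsilon=\sum_v\xi_v .
\]
The operator $d_1$ is the sum over all cores $C'$ with a nonzero contraction $C'\to C$. It preserves $\epsilon$, and it acts on $H^1$ by pull-back.

Let $\Theta$ be the core with a fork $u$, an ordinary vertex $v$, two edges from $u$ to $v$, and one edge from $v$ to $u$. Its underlying space is a theta graph. The symmetry group $\mathfrak S_3\times\Z/2$ of that space acts on $H^1(\Theta;\Q)$ as the dihedral group of order $12$. The invariants form a polynomial ring on generators of degrees $2$ and $6$. So the invariants of the even degree $q-1=k-3$ have dimension $\lfloor(k+3)/6\rfloor$. For such an invariant $p\neq0$, set
\[
z_p=\Theta\otimes\epsilon\, p .
\]
This element is nonzero, because $\Aut\Theta$ acts trivially on $\ori(\Theta)$. It has degree $1-1=0$.

\emph{The element $z_p$ is a $d_1$-cycle.} The only way to split a vertex of $\Theta$ is to move the fork onto one of its outgoing edges. The resulting core has a fork $s$, two ordinary vertices $u,v$, and edges $s\to u$, $s\to v$, $u\to v$, $v\to u$. The automorphism exchanging $u$ and $v$ reverses the orientation. It fixes $\epsilon$, and it fixes $p$ because it is a symmetry of the theta graph. So each term of $d_1z_p$ vanishes.

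\emph{The element $z_p$ is not a $d_1$-boundary.} There are four cores without ordinary vertex:
\begin{itemize}
\item $R$: the fork has two loops;
\item $P$: the fork has a loop and an edge to a sink;
\item $Q$: the fork has edges to two different sinks;
\item $Q'$: the fork has a double edge to one sink.
\end{itemize}
Let $R'$ and $P'$ be obtained from $R$ and $P$ by replacing one loop with an edge to an ordinary vertex carrying a loop. The nonzero contractions of $P'$ are $P$ and $Q$. Those of $R'$ are $R$ and $P$. Those of $\Theta$ are all equal to $R$.

Suppose that $z_p=d_1y$, where $y$ is a multiple of $\epsilon$. The $Q$-component of $y$ is zero, since $H^1(Q)=0$ and $q-1>0$. The component of $d_1$ from $P$ to $P'$ is an isomorphism, so the $P$-component of $y$ is zero. The component from $R$ to $R'$ is the norm map for the exchange of the two loops, which is injective on coinvariants. So the $R$-component of $y$ is zero. But then the $\Theta$-component of $d_1y$ is zero, a contradiction.

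A core has $0$, $1$ or $2$ ordinary vertices, and $\Theta$ has one. So no higher differential starts or ends at $z_p$. Hence $p\mapsto z_p$ is an injection into the last page of the spectral sequence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:alg}}

By Lemmas \ref{lem:gen} and \ref{lem:trees}(i), the cohomology of $\fe^{(0)}$ is $\fs$, in degree zero. So the part of $H^{-p}(\C)$ with $m=0$ is $H_p(\fs)$, and (i) follows from Lemma \ref{lem:acyclic}.

By Lemma \ref{lem:gen}, the $\fs$-module $H^0(\fe^{(1)})$ is generated by its part of weight zero, which is $S^2A$. Its image in $\fc$ is therefore $E$. Let $N$ be the kernel of $H^0(\fe^{(1)})\to E$. By Lemma \ref{lem:trees}(ii), $N$ coincides with $H^0(\fz)$ in weights at least $2$. Write $N=Z\oplus N'$, where $Z$ is the $S^qB$-isotypic component and $N'$ is the sum of the other isotypic components. Then $Z$ lies in weight $k$, and Lemma \ref{lem:theta} bounds its multiplicity.

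We claim that $N'$ is an $\fs$-submodule. As $\fs$ is generated in weight one, it is enough to check that the bracket of a graph in $\fe^{(0)}$ with a graph in $\fz$ has no component with all hairs labelled by $b_1$. Such a bracket attaches a tree of ordinary vertices to an input hair. That tree has a vertex with two input hairs, so this component is zero. We can now set $\tilde E=H^0(\fe^{(1)})/N'$. \qed

\section{Lifting the Johnson representation}\label{sec:lift}

\subsection{The Zariski closure of the handlebody group}

\begin{lemma}\label{lem:closure}
After conjugating $\varrho$ by an element of $\exp(\fa)$, we have $\varrho(\cH)\subset\exp(\fu)\rtimes\GL$, where $\fu\subset\fa$ is a $\GL$-stable subalgebra with $\fu\cap\fc=E$ and $\fu/E=\fs$.
\end{lemma}

\begin{proof}
Let $\exp(\fu)$ be the intersection of $\exp(\fa)$ with the Zariski closure of $\varrho(\cH)$. By the conjugacy of Levi subgroups, we may assume that this closure is $\exp(\fu)\rtimes\{\det=\pm1\}$. The charges in $\fa$ lie between $-2$ and $k$, so they are distinct modulo $g$. Hence the center of $\SL$ separates them, and every $\SL$-submodule of $\fa$ is a $\GL$-submodule. This applies to $\fu$, and to the span $U\subset\fu\cap\fc$ of $\varrho(\T)$, which is an ideal of $\fu$.

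Modulo $U$, we have a representation of $\Aut(F)$. By (F4), the image of $\IA(F)$ is Zariski dense in $\exp(\fu/U)$. By (F2), the Lie algebra $\fu/U$ is generated by a copy of $D_{0,1}$ of charge one, and the projection $\fu/U\to\fd$ is injective in charges one and two. Its image is $\fs$. By Proposition \ref{prop:alg}(i), all relations of $\fs$ in weights at most $k$ are consequences of quadratic ones. Since $\fu/U$ has no charge larger than $k$, the projection is an isomorphism onto $\fs$. In particular $U=\fu\cap\fc$.

It remains to prove $U=E$. By lantern relations (see the proof of Lemma \ref{lem:fixed}), $\T$ is generated by the twists along nonseparating meridians. Their classes in $U/[\fs,U]$ form one $\GL(g,\Z)$-orbit, and the class of $T_{x_1}$ is fixed by the stabilizer of $\pm a_1$. An irreducible representation of $\SL$ with a nonzero vector fixed by the stabilizer of $a_1$ is of the form $S^jA$. It can occur in $\fc$ only if $j\le2$. The case $j=1$ is excluded, since $-1$ fixes the class. The case $j=0$ is excluded by a lantern relation with seven nonseparating meridians. So $U$ is generated by its part of charge $-2$. This part is $S^2A$, because $T_{x_1}$ acts nontrivially on homology.
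\end{proof}

The conjugation does not change the parts of weight one of $\varrho(f)\in\fc$ for $f\in\G_{1,0}$, or of $\varrho(f)$ modulo $\fc$ for $f\in\G_{0,1}$. From now on $\varrho$ denotes the conjugated homomorphism.

The extension $\fu$ has a class in $H^2(\fs;E)^{\GL}$. The obstruction to lifting it to $H^2(\fs;\tilde E)^{\GL}$ lies in
\[
H^3(\fs;Z)^{\GL}=\Hom_{\GL}(H_3(\fs),Z),
\]
which is zero by Proposition \ref{prop:alg}(i). We obtain a $\GL$-equivariant extension $\tilde\fu$ of $\fs$ by the abelian ideal $\tilde E$, with $\tilde\fu/Z=\fu$. The ideal $Z$ is central. Our aim is to lift $\varrho$ to $\exp(\tilde\fu)\rtimes\GL$.

Through $\varrho$, the group $\Aut(F)$ acts on $\tilde E$. It acts on $Z$ through $\GL$. Since $q$ is odd, $-1\in\GL$ acts on $Z$ by $-1$.

\subsection{Homomorphisms on the twist group}

A \emph{lantern} is a four-holed sphere $P\subset\Sigma$ whose boundary curves are meridians. Let $\gamma\mapsto t_\gamma$ be a function from meridians to an abelian group which is constant on $\T$-orbits. For a curve $\gamma$ in $P$, the value $t_\gamma$ depends only on how $\gamma$ partitions the components of $\partial P$. The \emph{defect} $\ell(P)$ is the sum of the values on the four boundary curves, minus the sum of the values on the three partitions into pairs.

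\begin{lemma}\label{lem:presentation}
If all defects vanish, then $T_\gamma\mapsto t_\gamma$ defines a homomorphism on $\T$.
\end{lemma}

\begin{proof}
Consider the systems of disjoint disks in $V$ which cut $V$ into balls, where the disks are bounded by meridians not parallel to each other or to $\partial\Sigma$. Their isotopy classes form a contractible poset \cite{Gi}.

The dual graph of a system is a based graph marked by $F$. Two systems have the same marked graph if and only if they differ by an element of $\T$. So the quotient by $\T$ of the order complex is the order complex of based marked graphs. This is the spine of Auter space, which is contractible \cite{HaVo}. By the equivariant homology spectral sequence, $H_1(\T)$ is the colimit of the abelianizations of the stabilizers.

The stabilizer in $\T$ of a system preserves each disk and its two sides. It is the product of the mapping class groups of the complementary planar surfaces, modulo the identification of the two boundary twists for each disk \cite[Theorem 3.18]{FM}. The abelianized mapping class group of a disk with holes is free on the twists around one hole or two holes. Lantern relations express every other twist in this basis. So $t$ defines a homomorphism on each stabilizer. These homomorphisms are compatible, because the stabilizers are generated by twists.
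\end{proof}

\subsection{Canonical lifts of the twists}

For a meridian $\gamma$, let $\St(\gamma)\subset\Aut(F)$ be the image of the stabilizer of $\gamma$ in $\cH$. It fixes $\varrho(T_\gamma)\in E$.

\begin{lemma}\label{lem:fixed}
The element $\varrho(T_\gamma)$ has a unique lift $t_\gamma\in\tilde E$ fixed by $\St(\gamma)$.
\end{lemma}

\begin{proof}
Choose any lift $t$. On $\St(\gamma)\cap\IA(F)$, the formula $c(h)=ht-t$ defines an $\St(\gamma)$-equivariant homomorphism to $Z$ which does not depend on $t$. It suffices to show that $c=0$. Indeed, $\St(\gamma)$ then acts on the affine space of lifts through its image in $\GL$. By the descriptions below, this image contains the central element $-1$. That element has a unique fixed point, which is therefore fixed by the whole group.

\emph{Nonseparating meridians.} We may assume $\gamma=x_1$. Let $F_0=\langle y_2,\dots,y_g\rangle$ and $B_0=H_1(F_0;\Q)$. Cutting $V$ along the disk shows that $\St(\gamma)$ is generated by $\Aut(F_0)$, by $y_1\mapsto y_1^{-1}$, and by the maps $y_1\mapsto uy_1v^{-1}$ with $u,v\in F_0$. By (F1), the subgroup $\St(\gamma)\cap\IA(F)$ is normally generated by
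\[
\kappa\colon y_2\mapsto y_3y_2y_3^{-1}\qquad\text{and}\qquad\kappa'\colon y_1\mapsto y_2y_1y_2^{-1}.
\]
These lie respectively in $\IA(F_0)$ and in the group of conjugations of $y_1$ by $F_0$. The rational abelianizations of these two groups are $B_0^*\otimes\Lambda^2B_0$ and $B_0$. We have $S^qB=\bigoplus_jb_1^{q-j}S^jB_0$, and only the summand $j=1$ has a constituent in common with them. By equivariance under $\Aut(F_0)$, the components of $c(\kappa)$ and $c(\kappa')$ lie in $b_1^{q-1}B_0$.

Now $\kappa$ commutes with $y_1\mapsto y_1y_4$, and $\kappa'$ commutes with $y_1\mapsto y_1y_2$. As $q\ge2$, a transvection $b_1\mapsto b_1+b_i$ with $i\ne1$ fixes no nonzero element of $b_1^{q-1}B_0$. Hence $c=0$.

\emph{Separating meridians.} The disk bounded by $\gamma$ gives $F=F'*F''$, where $F'$ comes from the side containing $D_0$. The group $\St(\gamma)$ is generated by $\Aut(F')$, $\Aut(F'')$ and the conjugations of $F''$ by elements of $F'$. One side has genus at least $g/2$. On that side choose a genus two handlebody $Y$, formed by two of the handles, which lies between the disk and the remaining handles. Three disks cut $Y$ into two balls, with a theta graph as dual graph. The ball adjacent to $\gamma$ gives a lantern with $\gamma$ as a boundary curve. The six other curves of this lantern are nonseparating.

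The lantern relation and the lifts already constructed give a lift $t$ of $\varrho(T_\gamma)$. It is fixed by every homeomorphism which is the identity on $Y$. Such homeomorphisms realize a partial conjugation in each of $F'$ and $F''$, whenever that factor has rank at least two. If $F'\ne1$, they also realize the conjugation of $F''$ by a generator of $F'$, up to an element of $\IA(F')$: when $Y$ lies on the side of $D_0$, we conjugate the two handles of $Y$ as well. By (F1), these elements normally generate $\St(\gamma)\cap\IA(F)$. Hence $c=0$.
\end{proof}

By uniqueness, $t_{h(\gamma)}=h\,t_\gamma$ for all $h\in\cH$. In particular $t$ is constant on $\T$-orbits.

\begin{lemma}\label{lem:defect}
The defect $\ell(P)$ of every lantern $P$ is zero.
\end{lemma}

\begin{proof}
The lantern relation holds in $E$, so $\ell(P)\in Z$. This vector is fixed by every element of $\cH$ preserving $P$. The lantern and its four disks bound a ball in $V$. Let $W_1,W_2,\dots$ be the components of the complement, and suppose that $W_i$ meets the ball in $n_i$ disks. Then
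\[
B=\bigoplus_i\big(H_1(W_i;\Q)\oplus L_i\big),
\]
where $L_i$ has dimension $n_i-1$ and is spanned by loops passing through the ball and $W_i$.

Suppose that $W_i$ has positive genus. Pushing its disks around its handles realizes all the integral transvections from $L_i$ to $H_1(W_i;\Q)$. So the polynomials which make up $\ell(P)$ do not involve $L_i$. Reversing the handles of $W_i$ acts by $-1$ on $H_1(W_i;\Q)$. Suppose next that $W_i$ has genus zero and $n_i=2$. Then exchanging its two disks acts by $-1$ on $L_i$. Each of these maps acts trivially on the summands with other indices.

So, unless some $W_i$ has genus zero and $n_i\ge3$, an element preserving $P$ acts by $-1$ on all the variables which occur in $\ell(P)$. Since $q$ is odd, $\ell(P)=0$.

As $g>3$, one case remains: $W_1$ has genus zero and $n_1=3$, while $W_2$ has genus $g-2$ and $n_2=1$. Enlarge $P$ by a pair of pants in the boundary of $W_2$, chosen so that the rest of $W_2$ is connected. We get a five-holed sphere. Number its boundary curves so that $1,2,3$ are adjacent to $W_1$. Let $\ell_{ij}$ be the defect of a lantern obtained by removing a pair of pants containing the curves $i$ and $j$. Thus $\ell(P)=\ell_{45}$. Write $t_i$ and $t_{ij}$ for the values on curves around one or two boundary components. Then
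\[
\ell_{12}+\ell_{45}=t_1+t_2+2t_3+t_4+t_5-t_{13}-t_{23}-t_{34}-t_{35}=\ell_{14}+\ell_{25}.
\]
For the lanterns defining $\ell_{12}$, $\ell_{14}$ and $\ell_{25}$, all complementary components have positive genus. These three defects vanish, and so does $\ell(P)$.
\end{proof}

\begin{proposition}\label{prop:lift}
The homomorphism $\varrho$ lifts to a homomorphism $\tilde\varrho\colon\cH\to\exp(\tilde\fu)\rtimes\GL$.
\end{proposition}

\begin{proof}
Let $\tilde\cH$ be the extension of $\cH$ by $Z$ obtained by pull-back along $\varrho$. By Lemmas \ref{lem:presentation} and \ref{lem:defect}, the assignment $T_\gamma\mapsto t_\gamma$ defines an $\cH$-equivariant homomorphism $\T\to\tilde E$ which lifts $\varrho|_\T$. It embeds $\T$ as a normal subgroup of $\tilde\cH$. The quotient $\tilde\cH/\T$ is an extension of $\Aut(F)$ by $Z$, which splits by (F3). The preimage in $\tilde\cH$ of a complement to $Z$ maps isomorphically onto $\cH$.
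\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $\varrho$ is trivial on $\cH\cap J_{k+1}\M$, the lift $\tilde\varrho$ restricts to an $\cH$-equivariant homomorphism
\[
\psi_k\colon\cH\cap J_{k+1}\M\longrightarrow Z .
\]

(i) For $j\ge1$, let $\tilde\fu^j$ be spanned by the elements of $\tilde\fu$ of charge at least $j$ and the elements of $\tilde E$ of weight at least $j$. On $\tilde E$ the weight is the charge plus two, and $\tilde E$ is abelian. Hence $[\tilde\fu^i,\tilde\fu^j]\subset\tilde\fu^{i+j}$ and $\tilde\fu^{k+1}=0$. The quotient $\tilde\fu/\tilde\fu^1=S^2A$ is detected by the action on $H_1(\Sigma)$. So $\tilde\varrho(\cH\cap\I)\subset\exp(\tilde\fu^1)$, and $\tilde\varrho$ is trivial on $\Gamma_{k+1}(\cH\cap\I)$.

(ii) Let $f_1\in\G_{1,0}$ and $f_2,\dots,f_k\in\G_{0,1}$, and consider
\[
f=[f_k,[\dots,[f_2,f_1]\dots]]\in\Gamma_{1,k-1}.
\]
The element $\tilde\varrho(f_1)$ lies in $\tilde E$ and has leading term $\tau_1(f_1)$, in weight one. For $i\ge2$, the element $f_i$ acts on $\tilde E$ as $1+\tau_1(f_i)$, up to operators which raise the weight by at least two. Therefore
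\begin{equation}\label{eq:final}
\tilde\varrho(f)=\tau_1(f_k)\cdots\tau_1(f_2)\cdot\tau_1(f_1)
\end{equation}
in the part of $\tilde E$ of weight $k$. The image of this element in $E\subset\fc$ is the iterated bracket of the $\tau_1(f_i)$, which is $\tau_k(f)\in D_{1,k-1}$.

The module $\tilde E$ is generated in weight zero, and $\fs$ is generated in weight one. By (F5), the elements \eqref{eq:final} span the part of $\tilde E$ of weight $k$. So every $z\in Z$ has a nonzero multiple of the form $\tilde\varrho(h)$, where $h\in\Gamma_{1,k-1}$ is a product of such commutators and their inverses. Since $z$ maps to zero in $E$, we have $\tau_k(h)=0$, that is, $h\in J_{k+1}\M$. Thus $\psi_k(h)$ is a nonzero multiple of $z$. \qed

\medskip

Our argument gives only a lower bound for the kernel, and only in odd degrees. It uses the graphs with one fork and hairs of one color. It does not settle the problem of \cite[Section 3.4]{HV} for automorphism groups of free groups.

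\begin{question}
For large $g$, is the whole kernel of $\tau_k$ on the rational graded Lie algebra of $\cH\cap\I$ described by the cohomology of graphs with input hairs only, if any number of forks is allowed?
\end{question}

\begin{thebibliography}{99}

\bibitem{An} S. Andreadakis, \emph{On the automorphisms of free groups and free nilpotent groups}, Proc. London Math. Soc. (3) 15 (1965).

\bibitem{Ba} L. Bartholdi, \emph{Automorphisms of free groups. I}, New York J. Math. 19 (2013); erratum, 22 (2016).

\bibitem{CCTW} J. Conant, J. Costello, V. Turchin and P. Weed, \emph{Two-loop part of the rational homotopy of spaces of long embeddings}, J. Knot Theory Ramifications 23 (2014).

\bibitem{Da} J. Darn\'e, \emph{On the Andreadakis problem for subgroups of $IA_n$}, Int. Math. Res. Not. (2021).

\bibitem{Do} V. Dotsenko, \emph{Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads}, Compos. Math. 161 (2025).

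\bibitem{Fa} Q. Faes, \emph{The handlebody group and the images of the second Johnson homomorphism}, Algebr. Geom. Topol. 23 (2023), 243--293.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FNW} M. Felder, F. Naef and T. Willwacher, \emph{Stable cohomology of graph complexes}, Selecta Math. (N.S.) 29 (2023).

\bibitem{Gi} J. Giansiracusa, \emph{The framed little 2-discs operad and diffeomorphisms of handlebodies}, J. Topol. 4 (2011).

\bibitem{GK} V. Ginzburg and M. Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994).

\bibitem{HM} K. Habiro and G. Massuyeau, \emph{The Johnson--Morita theory for the handlebody group}, arXiv:2401.07705.

\bibitem{HV} K. Habiro and A. Vera, \emph{Double Johnson filtrations for mapping class groups}, arXiv:2009.07484.

\bibitem{Ha97} R. Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997).

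\bibitem{Ha08} R. Hain, \emph{Relative weight filtrations on completions of mapping class groups}, in Groups of diffeomorphisms, Adv. Stud. Pure Math. 52 (2008).

\bibitem{HaVo} A. Hatcher and K. Vogtmann, \emph{Cerf theory for graphs}, J. London Math. Soc. (2) 58 (1998).

\bibitem{Ho} A. Holden, \emph{Johnson homomorphisms and the second rational cohomology of handlebody Torelli groups}, arXiv:2509.03742.

\bibitem{Ka} N. Kawazumi, \emph{Cohomological aspects of Magnus expansions}, arXiv:math/0505497.

\bibitem{Ko} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, in The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.

\bibitem{Ku} Y. Kuno, \emph{Around the Andreadakis--Johnson filtration}, arXiv:2608.26934.

\bibitem{KRW} A. Kupers and O. Randal-Williams, \emph{On the Torelli Lie algebra}, Forum Math. Pi 11 (2023).

\bibitem{Lu} E. Luft, \emph{Actions of the homeotopy group of an orientable 3-dimensional handlebody}, Math. Ann. 234 (1978).

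\bibitem{Mag} W. Magnus, \emph{\"Uber $n$-dimensionale Gittertransformationen}, Acta Math. 64 (1935).

\bibitem{Marg} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Mas} G. Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France 140 (2012).

\bibitem{Mo} S. Morita, \emph{On the structure of the Torelli group and the Casson invariant}, Topology 30 (1991).

\bibitem{MW} J. Mostovoy and S. Willerton, \emph{Free groups and finite-type invariants of pure braids}, Math. Proc. Cambridge Philos. Soc. 132 (2002).

\bibitem{NW} F. Naef and T. Willwacher, \emph{The Johnson homomorphism, embedding calculus and graph complexes}, arXiv:2602.09915.

\bibitem{Pe} A. Pettet, \emph{The Johnson homomorphism and the second cohomology of $IA_n$}, Algebr. Geom. Topol. 5 (2005).

\bibitem{RW} O. Randal-Williams, \emph{Cohomology of automorphism groups of free groups with twisted coefficients}, Selecta Math. (N.S.) 24 (2018).

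\bibitem{TW} V. Turchin and T. Willwacher, \emph{Commutative hairy graphs and representations of $\mathrm{Out}(F_r)$}, J. Topol. 10 (2017).

\end{thebibliography}

\end{document}
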